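\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{\bf Simultaneous Isotropization and Vanishing Complexity of Charged Stars: Causal Solutions and Sharp Charge Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the static charged stars that are both isotropic
and complexity-free. We prove that every smooth causal equation of
state with positive surface density gives exactly one such star for
each central pressure, up to the sign of the charge. The star has a
finite radius, real charge, and strictly decreasing density and
pressure. If its sound speed is subluminal, it is the $\omega=1$
member of a minimally deformed family that starts from an anisotropic
seed and is acceptable for every decoupling parameter $\omega\in[0,1]$.
When the squared sound speed is at most $c\le1$, the ratio $Q^2/M^2$
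takes exactly the values in $\big(3/(3+11c),1\big)$. Causality
therefore requires $|Q|>\sqrt{3/14}\,M$. For stars not enclosed by a
photon sphere, we find the exact range of mass, charge and radius. We
also prove a criterion for stability under radial pulsations and apply
it to a closed-form model with the mass and radius of $4U~1820-30$.
\end{abstract}
{\bf Keywords:} Complexity factor; Geometric deformation; Charged stars.\\
{\bf PACS:} 04.20.Jb; 04.40.Dg; 04.40.Nr.

\section{Introduction}

The field equations of general relativity leave the interior of a
static star undetermined until conditions on its matter or geometry
are supplied. Many choices give exact solutions, but few of these have
positive, decreasing density and pressure together with a causal sound
speed. It is therefore useful to know which conditions guarantee such
behavior, and what they imply for the mass and charge seen from outside.

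Gravitational decoupling through minimal geometric deformation (MGD)
\cite{Ov} modifies the radial metric potential of a seed solution by
adding a second source. Casadio et al. \cite{Ca} used it to isotropize
a fluid or to change its complexity. The complexity factor
$\mathrm{Y}_{TF}$ was introduced by Herrera \cite{He} and was studied for
charged spheres by Sharif and Butt \cite{SB}. Contreras and Stuchl\'ik
\cite{CS} reduced the condition $\mathrm{Y}_{TF}=0$ to a quadrature. A neutral
isotropic fluid obeying this condition has constant density, so it is
not causal. An electric field can compensate a density gradient.

Sharif and Naseer \cite{SN} built two charged MGD families, one aimed at
isotropy and the other at vanishing complexity. Their plots indicate
acceptability at the sampled values of the decoupling parameter except
$\omega=1$, which is the value at which the intended property is
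reached. The plots also use $q^2=\xi_5r^6$ with $\xi_5<0$, which does
not correspond to a real charge. Further charged models have been
obtained from particular ansatzes or equations of state
\cite{SN2,Al,Na}, and analytic admissibility bounds were recently given
for one charged family \cite{Sa}. The work closest to ours is that of
Contreras, Fuenmayor and Abell\'an \cite{CFA}. Each of their two
charged Durgapal-like families has an isotropic complexity-free member,
with fixed values of $M/R$ and $Q/M$. To our knowledge, neither a
general existence theorem nor a sharp lower bound on the charge has
been given for such stars.

This article imposes both properties at once, with no metric ansatz or
prescribed charge profile. Section \textbf{2} presents the field
equations, and section \textbf{3} describes the decoupling. Section
\textbf{4} proves existence, uniqueness and acceptability. Section
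\textbf{5} derives the sharp restrictions on the charge. Section
\textbf{6} treats radial stability and a closed-form family. Section
\textbf{7} contains our conclusions.

\section{Static Charged Spheres and the Complexity Factor}

We write the interior line element as
\begin{equation}
ds^2=-y^2dt^2+\frac{dr^2}{Z}+r^2d\Omega^2 .
\end{equation}
The fluid has density $\rho$, pressures $P_r,P_t$ and enclosed charge
$q(r)$. Put $x=r^2$ and
\begin{equation}
(\mu,p_r,p_t)=8\pi(\rho,P_r,P_t),\quad k=\frac{q^2}{r^6},\quad
w=\frac{1-Z}{x},\quad h=\frac{4Zy_x}{y}.
\end{equation}
Primes denote derivatives in $r$, and the subscript $x$ denotes a
derivative in $x$. A solution is \emph{regular} if $y,Z,k$ are smooth
in $x$, with $y,Z>0$ and $Z(0)=1$. The Einstein-Maxwell equations are
\begin{align}
\mu+xk&=3w+2xw_x,\label{f1}\\
p_r-xk&=h-w,\label{f2}\\
p_t-p_r+2xk&=-\mathrm{Y}_{TF}-xw_x,\label{f3}
\end{align}
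where Herrera's complexity factor has the geometric form \cite{CS,CFA}
\begin{equation}\label{Y}
\mathrm{Y}_{TF}=-\frac{4x\sqrt Z}{y}\big(\sqrt Z\,y_x\big)_x
=-\frac{x}{y}\big(4Zy_{xx}+2Z_xy_x\big).
\end{equation}
With $u=M/R$ and $\epsilon=Q^2/R^2$, matching to the
Reissner-Nordstr\"om exterior at $r=R$ requires
\begin{equation}\label{match}
y^2(R)=Z(R)=Z_R\equiv1-2u+\epsilon,\qquad q(R)=Q,\qquad p_r(R)=0 .
\end{equation}
We call a regular matched solution \emph{acceptable} if, throughout the star,
\begin{equation}\label{acc}
k\ge0,\qquad 0\le p_j\le\mu,\qquad 0<-(p_j)_x\le-\mu_x\qquad(j=r,t).
\end{equation}
These inequalities imply the standard energy conditions. They also give
$0<v_j\le1$ and $|v_t-v_r|<1$ for the squared sound speeds
$v_j=dP_j/d\rho$.

In terms of the matter variables, Eqs.\eqref{f1} and \eqref{f3} give
\begin{equation}\label{Ym}
\mathrm{Y}_{TF}=8\pi(P_r-P_t)-\frac{4q^2}{r^4}
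+\frac{3}{r^3}\int_0^r\frac{qq'}{\bar r}d\bar r
-\frac{4\pi}{r^3}\int_0^r\bar r^3\rho'd\bar r .
\end{equation}
The expression used in \cite{SN} has the signs of the first three terms
reversed. For that expression the problem has only the trivial
solution. Suppose that it vanishes, with $P_r=P_t$ and $\rho'\le0$. Then
$I=\int_0^rq^2\bar r^{-2}d\bar r$ obeys $5rI'\le3I$. The non-negative
function $Ir^{-3/5}$ is thus non-increasing and tends to zero at the
center, so $q=0$ and $\rho$ is constant. We use Herrera's scalar
\eqref{Y} from now on.

\section{Gravitational Decoupling}

The MGD scheme keeps $y$ and $q$ fixed and replaces the seed potential
$\hat Z$ by $Z_\omega=\hat Z+\omega\mathrm{t}$. We ask that the
total source at $\omega=1$ be isotropic and complexity-free, and call
such a configuration an \emph{IC star}. Equations \eqref{f3} and
\eqref{Y} show that this happens precisely when $Z=\hat Z+\mathrm{t}$ satisfies
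\begin{equation}\label{IC}
\sqrt Z\,y_x=\text{constant},\qquad w_x=-2k .
\end{equation}
The seed cannot be chosen freely. For example, the potential
$y^2\propto1+x/C_1^2$ used in both models of \cite{SN} forces
$Z=1+x/C_1^2$, which has negative density. We therefore find the IC
stars first and recover seeds afterwards.

Let $(y,Z,q)$ be an IC star with $p_r=p_t=p$. Put $X=r^2/R^2$,
$\eta=ry'/y$ and $b=-XZ_X/Z$. For a constant $\gamma>0$, consider
\begin{equation}\label{mgd}
Z_\omega=Z-\delta X(1-X),\qquad\delta=(1-\omega)\gamma .
\end{equation}
The field equations are affine in $Z$, and the effective variables become
\begin{align}
R^2\bar\mu&=R^2\mu+\delta(3-5X),\label{d1}\\
R^2\bar p_r&=R^2p-\delta\big[(1-X)(1+2\eta)\big],\label{d2}\\
R^2\bar p_t&=R^2p-\delta\big[(1-X)\eta(2+b)+(1-2X)(1+\eta)\big].\label{d3}
\end{align}
All members satisfy \eqref{match} with the same $M,Q,R$. Their
anisotropy and complexity are proportional to $1-\omega$. At the
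surface these equal $\bar p_t-\bar p_r=\delta(1+\eta)/R^2$ and
$\mathrm{Y}_{TF}=-\delta\eta/R^2$.

Suppose that the IC star is acceptable, with $\eta(R)>0$, $p<\mu$ and
$dp/d\mu<1$. The derivative inequalities in \eqref{acc} are then strict
on a compact interval, so they persist for small $\gamma$, as does
$\bar p_j<\bar\mu$. Both pressures are non-negative at the surface, and
hence inside. The family \eqref{mgd} is then acceptable for all
$\omega\in[0,1]$.

\section{Isotropic and Complexity-free Fluid Sources}

We fix a central pressure $P_0>0$ and a smooth equation of state
$\rho(P)$ on $[0,P_0]$ such that
\begin{equation}\label{eos}
\rho_s=\rho(0)>0,\qquad 0<v=\frac{dP}{d\rho}\le c\le1 .
\end{equation}
The subscript $0$ marks central values. We also write
$\theta=1/(1+5v)$, so that $1/6\le\theta<1$.

\subsection{Solution near the Center}

Equations \eqref{f1}, \eqref{f2} and \eqref{IC} give
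\begin{equation}\label{wh}
w=\frac{\mu+5xk}{3},\qquad h=p+\frac{\mu+2xk}{3},\qquad
Z_x=-\frac{\mu+p-h}{2}.
\end{equation}
The constancy of $hy/\sqrt Z$ is then equivalent to
\begin{equation}\label{J}
h_x=-J,\qquad J\equiv\frac{h(\mu+p)}{4Z}.
\end{equation}
The combination $S=\mu+5p=5h-2w$ determines $\mu$ and $p$ through the
equation of state, and $\mu_x=\theta S_x$. Differentiating $S$ and
$\mu=3w-5xk$, we obtain the closed system
\begin{equation}\label{sys}
S_x=4k-5J,\qquad xk_x+\theta(3+11v)k=\theta J .
\end{equation}
Conversely, take a solution of \eqref{sys}, define $w,h$ by \eqref{wh},
and set $Z=1-xw$ and $y_x/y=h/(4Z)$. Then $w_x=-2k$ and $h_x=-J$, so
the field equations and \eqref{IC} hold.

We use Theorem 1 of Rendall and Schmidt \cite{RS}. It concerns a system
$xf_x+\mathsf Nf=x\mathsf G(x,f)+\mathsf g(x)$, where $\mathsf G$ and
$\mathsf g$ are smooth and the eigenvalues of the constant matrix
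$\mathsf N$ have positive real parts. Such a system has a unique
bounded solution near $x=0$, and this solution is smooth. With
$S=S_0+xS_1$ and $f=(S_1,k)$, the system \eqref{sys} has this form, with
eigenvalues $1$ and $\theta_0(3+11v_0)$. There is therefore a unique
regular local solution, and
\begin{equation}\label{center}
k_0=\frac{J_0}{3+11v_0}>0,\qquad\mu_x(0)=-11k_0<0 .
\end{equation}

Continue the solution for as long as $p>0$ and $Z>0$. At a first zero
of $k$ we would have $J>0$ and hence $k_x>0$, which is impossible. Thus
$k>0$, and the charge $q=\pm r^3\sqrt k$ is real. It follows that $w$
decreases and $\mu<3w<\mu_0$ for $r>0$. Moreover, \eqref{eos} gives $p<c\mu$.

\subsection{Monotonicity and Existence of the Boundary}

The main task is to show that the electric force never reverses the
pressure gradient. We use invariant regions in scale-free variables, a
method familiar from compactness bounds \cite{Bo,KS}. Define
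\begin{equation}
\eta=\frac{xh}{2Z}=\frac{ry'}{y},\quad s=\frac{x(\mu+p)}{2Z},\quad
g=\frac{2xk}{h},\quad L=5s-4g .
\end{equation}
The first three are positive for $r>0$. From \eqref{wh},
\begin{equation}\label{alg}
\wp\equiv\frac{xp}{Z}=3\eta-s-g\eta,\qquad\frac1Z=1+2\eta+g\eta-\wp .
\end{equation}
The inequalities $0<p<\mu$ become
\begin{equation}\label{srange}
\tfrac12\eta(3-g)<s<\eta(3-g).
\end{equation}
Let a dot denote $r\,d/dr$. Then $\dot h=-sh$, $\dot Z=-2(s-\eta)Z$,
$\dot\mu=-\theta hL$ and $\dot p=-v\theta hL$. Consequently,
\begin{align}
\dot\eta&=\eta(2+s-2\eta),\label{a1}\\
\dot s&=2s(1+s-\eta)-\tfrac15(1+4\theta)\eta L,\label{a2}\\
\dot g&=g\big(s-\tfrac{12}{5}\big)+\tfrac25\theta L.\label{a3}
\end{align}
We need $L>0$. Writing $(z)_+=\max(z,0)$, we prove the stronger pair of
inequalities
\begin{equation}\label{bar}
\eta<\Xi\equiv4-\tfrac13(3-2g)_+^2,\qquad
\ell\equiv\frac{L}{5s}>\Lambda\equiv\tfrac14\big(\eta-\tfrac{14}{5}\big)_+^2 .
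\end{equation}
Both hold near the center, where $\eta,g\to0$ and $s/g\to3+11v_0$.
Suppose that one of them first becomes an equality at some radius.
There $L\ge0$ and $\eta\le4$, and the vanishing difference
$\Xi-\eta$ or $\ell-\Lambda$ has a non-positive derivative. We show that
this derivative is in fact positive.

\emph{First case: $\eta=\Xi$.} If $g\ge3/2$, then $\eta=4$ and $s<6$,
so $\dot\Xi-\dot\eta>0$. Otherwise put $z=2g\in(0,3)$ and
$s=\tau\eta(3-g)$, with $1/2<\tau<1$. Since $\theta\ge1/6$, we have
$\dot g\ge s(g+1/3)-8g/3$. This yields
\begin{align*}
54(\dot\Xi-\dot\eta)\ge{}&(3+6z-z^2)(6-z)\big[\tau(3-4z-3z^2)+12z\big]\\
&-96z(3-z).
\end{align*}
The right side is affine in $\tau$. Its values at $\tau=1$ and
$\tau=1/2$ are
\begin{gather*}
(3-z)\big[18-9z+z^2(87-35z+3z^2)\big],\\
\tfrac12\big[54-117z+z^2(762-336z+56z^2-3z^3)\big].
\end{gather*}
The polynomials multiplying $z^2$ decrease on $[0,3]$ to $9$ and $177$,
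respectively. Both values are therefore positive, because
$18-9z+9z^2$ and $54-117z+177z^2$ have negative discriminants.

\emph{Second case: $\ell=\Lambda$.} Equations \eqref{a2} and \eqref{a3} give
\begin{align}\nonumber
\dot\ell&=(1-\ell)\big[\tfrac{22}{5}+s-2\eta-(1+4\theta)\eta\ell\big]
-\tfrac85\theta\ell\\
&\ge(1-\ell)(6+s-2\eta-5\eta\ell)-\tfrac85 .\label{ell}
\end{align}
With $\psi=g/s=\frac54(1-\ell)$, the range \eqref{srange} implies
\begin{equation}\label{s2}
\frac{3\eta}{2+\psi\eta}\le s\le\frac{3\eta}{1+\psi\eta}.
\end{equation}
If $\eta\le14/5$, then $\ell=\dot\Lambda=0$ and $s\ge6\eta/11$. Hence
$\dot\ell\ge\frac{22}{5}-\frac{16}{11}\eta>0$.

Otherwise write $\eta=\frac{14}{5}+2z$ with $0<z\le3/5$. Then
$\ell=z^2$ and $4/5\le\psi\le5/4$, so \eqref{s2} gives $3/2<s<3$. The
lower bound for $\dot\ell-\dot\Lambda=\dot\ell-z\dot\eta$ obtained from
\eqref{ell} is affine in $s$. Its exact values at $s=3/2$ and $s=3$ are
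\begin{gather*}
0.3+1.88z-0.5z^2+2z^3+14z^4+10z^5,\\
(1.8-2.32z+2z^3)+(14z^4-5z^2)+10z^5 .
\end{gather*}
The first is positive. In the second, the first bracket decreases on
$[0,3/5]$ to $0.84$, and the other is at least $-25/56$. This value is
also positive, and \eqref{bar} is proved.

Now \eqref{alg}, \eqref{srange} and \eqref{bar} give $1/Z<21$. In
addition, $8\pi\rho_sx<3xw<3$ and $0<xk<\mu_0/5$. The solution thus
stays in a compact set on which \eqref{sys} is regular away from the
center, while $r$ remains bounded. It must therefore reach $p=0$ at a
finite radius $R$. The second case used only \eqref{s2} and $\eta\le4$,
so it also gives $L(R)>0$. We define $M,Q$ and normalize $y$ by
\eqref{match}. The surface values satisfy
\begin{equation}\label{surf}
\eta_R=\frac{u-\epsilon}{Z_R},\qquad g_R\eta_R=\frac{\epsilon}{Z_R},
\qquad s_R=\eta_R(3-g_R).
\end{equation}
Here $L(R)>0$ gives $g_R<15\eta_R/(4+5\eta_R)\le5/2$. Since
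$u=\eta_R(1+g_R)/(1+2\eta_R+g_R\eta_R)$ increases in both variables, we
get $u<14/19$.

The assumption $\rho_s>0$ is necessary. Equations \eqref{f1} and
\eqref{IC} give $(x^{6/5}w)_x=\frac25\mu x^{1/5}$, so $w>0$ for any IC
star with positive interior density. If $\mu=p=0$ at its surface, then
$J=0$ and $k=3w/(5x)>0$ there. Hence $S_x>0$ at the surface, although
$S$ is positive inside and zero at $R$. This is a contradiction.
Together with section \textbf{3}, we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For every equation of state
\eqref{eos} and every central pressure, there is exactly one regular IC
star, up to the sign of $q$. It has finite radius, is acceptable, and
satisfies $M/R<14/19$. If $v<1$, it is the $\omega=1$ member of an MGD
family with fixed $M,Q,R$ that is acceptable for all $\omega\in[0,1]$
and whose seed has non-zero anisotropy and complexity. No acceptable IC
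star has zero surface density.}

\section{Charge of the Resulting Compact Sources}

\subsection{Bounds on the Charge-to-Mass Ratio}

Equation \eqref{surf} and the identity
$(u-\epsilon)^2-\epsilon Z_R=u^2-\epsilon$ give
\begin{equation}\label{MQ}
M^2-Q^2=Z_RQ^2\left(\frac{\eta_R}{g_R}-1\right).
\end{equation}
We bound $g/\eta$ on both sides. At the center it tends to
$(\mu_0+p_0)/[h_0(3+11v_0)]<1$. At a point where $g=\eta$, the
inequalities $\theta<1$ and $L>0$ imply
\[
\dot\eta-\dot g>6\eta-2\eta^2-2s=2\wp\ge0 .
\]
Therefore $g<\eta$ on $(0,R]$.

For the other side, put $C=3+11c$, $\theta_c=1/(1+5c)$ and
\begin{equation}\label{K}
K=(C-\eta)g-s=Cg-3\eta+\wp .
\end{equation}
At a zero of $K$ we have $s=(C-\eta)g$ and $L=g(11/\theta_c-5\eta)$.
Substitution in \eqref{a1}-\eqref{a3} gives there
\begin{equation}\label{Kdot}
\dot K=s\wp+c\,\theta_c\,g\eta(8+10\eta)
+\tfrac25(\theta-\theta_c)(C+\eta)L>0 .
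\end{equation}
First replace $c$ by any larger number. Then $K>0$ near the center by
\eqref{center}, and \eqref{Kdot} excludes a first zero. Letting that
number decrease to $c$ gives $K\ge0$. A zero in $(0,R]$ would now make
$K$ negative just before it, again by \eqref{Kdot}. Hence
\begin{equation}\label{Kpos}
K>0\quad\text{on }(0,R].
\end{equation}
At the surface this says $\eta_R/g_R<1+11c/3$, which bounds the right
side of \eqref{MQ}.

To prove sharpness, take $k$ constant. This is the charge profile of
\cite{SN} with a positive coefficient. Equations \eqref{match} and
\eqref{IC} give
\begin{equation}\label{ex}
Z=1-(2u+\epsilon)X+2\epsilon X^2,\qquad
y=\sqrt{Z_R}-\frac{u-\epsilon}{2}\int_X^1\frac{d\bar X}{\sqrt{Z(\bar X)}} ,
\end{equation}
where the integral is elementary. This metric belongs to the known
charged Tolman VII class \cite{KM,RH}. With
$H=R^2h=2(u-\epsilon)\sqrt Z/y$, its matter variables are
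\begin{gather}
R^2\mu=6u+3\epsilon-11\epsilon X,\qquad
R^2p=H-2u-\epsilon+3\epsilon X,\label{exm}\\
3+11v=\frac Jk=\frac{H(H+4u+2\epsilon-8\epsilon X)}{4\epsilon Z}.\label{exv}
\end{gather}
Fix $\kappa\in(3/C,1)$, set $\epsilon=\kappa u^2$ and let $u\to0$. Then
$y,Z\to1$ and $H/u\to2$, so $v\to\frac{3}{11}(\kappa^{-1}-1)\in(0,c)$
uniformly in $X$. For small $u$, Eq.\eqref{exm} thus defines an equation
of state of type \eqref{eos}, and the star has $Q^2/M^2=\kappa$.

\medskip\noindent\textbf{Result 2.} \emph{Every IC star obeying
\eqref{eos} satisfies}
\begin{equation}\label{main}
0<M^2-Q^2<\frac{11c}{3}\,Q^2\left(1-\frac{2M}{R}+\frac{Q^2}{R^2}\right).
\end{equation}
\emph{The set of values of $Q^2/M^2$ over all these stars is exactly the
open interval $\big(3/(3+11c),1\big)$.}

\medskip
Since $|Q|<M<R$ and $Z_R>0$, the surface lies outside the outer horizon
radius. If $M/R\ge1/4$, then $Z_R<(1-u)^2\le9/16$, and \eqref{main} gives
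$|Q|>4M/7$ for every causal equation of state.

\subsection{Exact Range of Mass, Charge and Radius}

We now restrict to $\eta_R\le1$, that is, $R^2-3MR+2Q^2\ge0$. The
surface then lies on or outside the photon sphere of the exterior
metric. We show that the least charge is reached by the affine equation
of state $P=c(\rho-\rho_s)$, which also plays an extremal role in mass
bounds for neutral stars \cite{RR,KSF}.

By \eqref{a1}, $\dot\eta>0$ whenever $0<\eta\le1$. Thus $\eta$ increases
from $0$ to $\eta_R$ and can serve as the independent variable. Put
\[
\phi=\frac g\eta,\quad\beta=\frac\wp\eta=\frac{2p}{h},\quad
\sigma=\frac s\eta=3-\eta\phi-\beta,\quad T=2-2\eta+\eta\sigma .
\]
With $N=\frac{22}{5}+\frac85\theta-2\eta\ge\frac{12}{5}$ and
$m=1-\theta$, the equations become
\begin{equation}\label{FG}
\frac{d\phi}{d\eta}=\frac{2\theta\sigma-N\phi}{\eta T},\qquad
\frac{d\beta}{d\eta}=\frac{\frac85m\phi-(2m-\beta)\sigma}{T}.
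\end{equation}
Both right sides increase with $\theta$, since $5\sigma>4\phi$. Denote
them by $F$ and $G$ when $\theta=\theta_c$, and evaluate $N,m$ at this
value below. At each $\eta$, the pair $(\phi,\beta)$ lies in the convex set
\[
0\le\phi\le1,\qquad0\le\beta\le\frac{2c(3-\eta\phi)}{1+3c},
\]
where the last inequality is $p\le c\mu$. On this set
$1\le\sigma\le3$, $1\le T\le3$ and $\beta\le2m\le5/3$. The partial
derivatives are
\begin{gather*}
F_\beta=-A,\quad F_\phi=-\frac{N}{\eta T}-\eta A,\qquad
A=\frac{4\theta_c(1-\eta)+\eta N\phi}{\eta T^2}\ge0,\\
G_\beta=\frac\sigma T+U,\quad G_\phi=\frac{8m}{5T}+\eta U,\qquad
U=\frac{2(1-\eta)(2m-\beta)+\frac85m\eta\phi}{T^2}\ge0 .
\end{gather*}
Using $T\ge2(1-\eta)$, we find
\begin{align}
\eta T(F_\beta-F_\phi)&\ge N\big(1-\tfrac\eta2\big)-2(1-\eta)
\ge\tfrac25+\tfrac45\eta,\label{e1}\\
T(G_\beta-G_\phi)&\ge\sigma-\tfrac85m\ge-\tfrac13 .\label{e2}
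\end{align}

Compare a star obeying \eqref{eos} with an affine star of slope $c$ and
the same $\eta_R$. Let $D$ and $E$ be the differences of their $\phi$ and
$\beta$, with the affine values subtracted. Then $E(\eta_R)=0$ and
\[
\frac{dD}{d\eta}\ge\bar F_\phi D+\bar F_\beta E,\qquad
\frac{dE}{d\eta}\ge\bar G_\phi D+\bar G_\beta E ,
\]
where bars denote averages over the segment joining the two states.
Suppose that $D(\eta_R)<0$, and move inwards. While $D<0$ and
$D+E\le0$, inequality \eqref{e1} gives $dD/d\eta\ge2|D|/(15\eta)$, so
$|D|$ grows inwards. At a first zero of $D+E$, inequalities \eqref{e1}
and \eqref{e2} give $d(D+E)/d\eta>0$. This is impossible, since $D+E$
is negative just outside that point. The estimate therefore holds down
to the center, and $|D|$ grows at least as $\eta^{-2/15}$. This
contradicts $|D|\le1$, so $D(\eta_R)\ge0$.

Next we show that an affine star exists for each prescribed
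$\eta_R\in(0,1]$. Choose units with $\mu_0=1$, so that $0<p_0<c$. For
constant $v=c$, the system \eqref{sys} is equivalent to
\[
S=S_0+\int_0^x(4k-5J)\,d\bar x,\qquad
k(x)=\theta_c\int_0^1\tau^{\theta_cC-1}J(\tau x)\,d\tau .
\]
Since $J$ contains $k$ only through $xk$, these equations define a
contraction on a short interval in a suitably weighted norm, locally
uniformly in $(c,p_0)$. As $p'(R)<0$, the surface values depend
continuously on $(c,p_0)$.

By \eqref{FG}, $T\,d\beta/d\eta\le3\beta-2m/5$. Thus
$\eta_R\le15\beta_0/m$ when $\beta_0<m/15$, and $\eta_R\to0$ as
$p_0\to0$. On the other hand, if $\eta_R\le1$, then
$d\ln h/d\eta=-\sigma/T\ge-3$, and
\[
1-\frac{p_0}{c}=\mu(R)=\sigma_Rh(R)\ge\tfrac13e^{-3}.
\]
Hence $\eta_R>1$ when $p_0$ is close to $c$, and every value in $(0,1]$ occurs.

The comparison, applied in both directions, shows that affine stars
with the same $c$ and $\eta_R$ have the same $\phi_R$. Call this value
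$\Phi_c(\eta_R)$. For fixed $\eta_R$, the last two estimates confine
$p_0/c$ to a compact subset of $(0,1)$, locally uniformly in $c$.
Passing to convergent subsequences shows that $\Phi_c$ is continuous in
$c$. Finally, $3/(3+11c)<\Phi_c<1$ by the previous subsection, so
$\Phi_c\to1$ as $c\to0$. The affine stars with slopes in $(0,c]$ thus
attain all of $[\Phi_c,1)$. Using \eqref{surf}, we obtain the following.

\medskip\noindent\textbf{Result 3.} \emph{The IC stars that obey
\eqref{eos} and $R^2-3MR+2Q^2\ge0$ realize exactly the values}
\begin{equation}
\frac MR=\frac{\eta+\phi\eta^2}{1+2\eta+\phi\eta^2},\qquad
\frac{Q^2}{M^2}=1-\frac{1-\phi}{(1+\eta\phi)^2},
\end{equation}
\emph{with $0<\eta\le1$ and $\Phi_c(\eta)\le\phi<1$. At fixed
$\eta_R=\eta$, the ratio $|Q|/M$ is minimized by the affine equation of
state of slope $c$.}

\medskip
Any radius can then be obtained by rescaling the equation of state.

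\section{Physical Description of the Obtained Models}

\subsection{Stability under Radial Pulsations}

Consider adiabatic radial displacements $\xi(r)e^{i\varpi t}$ of an IC
star, with $\Delta P=v\Delta\rho$ and the charge carried by the fluid.
The charged Chandrasekhar equation, Eqs.(35)-(42) of \cite{MLZ}, reads
\begin{equation}\label{puls}
(\mathcal F\zeta')'+(\mathcal H+\varpi^2\mathcal W)\zeta=0,\qquad
\zeta=\frac{r^2\xi}{y}.
\end{equation}
Regular modes have $\zeta=O(r^3)$ at the center and $\zeta'(R)=0$. In
our variables, with $\mathcal K=y^3/(r^2\sqrt Z)$,
\begin{gather*}
\mathcal F=\mathcal K(\mu+p)v,\qquad
\mathcal W=\frac{\mathcal K(\mu+p)}{y^2Z},\\
\mathcal H=\frac{\mathcal K}{r^2}\big[(\mu+p)(\eta^2-g\eta-\wp)-4\dot p\big].
\end{gather*}
Let $0<c_-\le v\le c$, and put $\Theta=11c/(Cc_-)$ and $a=3+2\Theta$.
Assume that $\eta_R\le3/a$. Inequality \eqref{Kpos} gives $s<Cg$ and
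$Cg>3\eta-\wp$. Together with $v\theta\le c\theta_c$, these imply
\[
-\frac{\dot p}{\mu+p}=v\theta\eta\Big(5-\frac{4g}{s}\Big)\le\frac{11c}{C}\eta,
\qquad\eta^2-g\eta-\wp\le\frac{11c}{C}\eta^2 .
\]
We apply the classical Riccati test with $\lambda=3-a\eta\ge0$ and
$\chi=c_-\mathcal K(\mu+p)\lambda/r$. Since $\mu+p$ decreases,
\begin{align*}
\frac{r^2(\chi'+\chi^2/\mathcal F+\mathcal H)}{c_-\mathcal K(\mu+p)}
&\le\dot\lambda+\lambda(\lambda+2\eta+s-3)+\Theta\eta(4+\eta)\\
&=\eta\big[6+3\sigma-5a+4\Theta+\eta(a^2-2\sigma a+\Theta)\big].
\end{align*}
For fixed $\sigma\in[1,3]$, the last bracket is affine in $\eta$. It is
at most $-6\Theta$ at $\eta=0$ and equals $3\Theta/a-3\sigma<0$ at
$\eta=3/a$. It is therefore negative throughout the star. Multiplying
\eqref{puls} by $\zeta$ and integrating gives, for every non-zero mode,
\begin{align*}
\varpi^2\int_0^R\mathcal W\zeta^2dr={}&\chi\zeta^2\big|_R
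+\int_0^R\mathcal F\Big(\zeta'-\frac{\chi\zeta}{\mathcal F}\Big)^2dr\\
&-\int_0^R\Big(\chi'+\frac{\chi^2}{\mathcal F}+\mathcal H\Big)\zeta^2dr>0 .
\end{align*}

\noindent\textbf{Result 4.} \emph{An IC star with $0<c_-\le v\le c\le1$
is linearly stable under radial pulsations whenever}
\begin{equation}\label{stab}
\frac{MR-Q^2}{R^2-2MR+Q^2}\le\frac{3}{3+2\Theta},\qquad
\Theta=\frac{11c}{(3+11c)c_-}.
\end{equation}

The stars used to prove sharpness in Result 2 satisfy \eqref{stab} for
small $u$. Requiring radial stability therefore does not shrink the
range of $Q^2/M^2$.

\subsection{A Closed-form Family}

The estimates $M=1.58M_\odot$ and $R=9.1$ km for $4U~1820-30$ \cite{Gu}
give $u\approx0.256$. Result 2 then requires $|Q|>4M/7\approx1.33$ km.
We take \eqref{ex} and \eqref{mgd} with
\begin{equation}\label{par}
0.25\le u\le0.26,\qquad\epsilon=\frac{u^2}{2},\qquad\gamma=\frac\epsilon2 ,
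\end{equation}
so that $|Q|=M/\sqrt2$. Here $Z$ decreases, and
$0.5138\le Z_R\le0.53125$. It follows that
\[
y\ge\sqrt{Z_R}-\frac{u-\epsilon}{2\sqrt{Z_R}}>0.559,\qquad
H<3.14u,\qquad\eta_R<0.441 .
\]
Equation \eqref{exv} gives $3+11v=(2-u)(3-2u)/Z_R>8.1$ at the surface
and $3+11v<11.7$ at the center. For constant $k$ we have
$(\mu+p)_x=-J-8k$, so \eqref{wh} and \eqref{J} imply
\[
(\ln J)_x<\frac{\mu+p-3h}{4Z}=-\frac{p+xk}{2Z}.
\]
Starting from the surface, both $p$ and $v$ therefore increase inwards.
Hence $0.46<v<0.8$ everywhere. With these bounds the right side of
\eqref{stab} exceeds $0.48$, and the $\omega=1$ star is radially stable.

For the remaining values of $\omega$, we use
$\eta/X=(u-\epsilon)/(y\sqrt Z)<0.57$, Eq.\eqref{a1} and
$0<-Z_X/Z<1.08$. They give
\[
0<\eta_X<0.7,\qquad0\le b<1.08,\qquad0<b_X<2.25 .
\]
The $X$-derivatives of the square brackets in \eqref{d2} and \eqref{d3}
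are then smaller in modulus than $2$ and $5$, respectively. Also,
\[
5.06\epsilon<-R^2p_X<8.8\epsilon,\qquad
-R^2\bar\mu_X=11\epsilon+5\delta,\qquad0\le\delta\le\frac\epsilon2 .
\]
Thus $0.3<v_r<1$ and $0<v_t<1$ for every $\omega\in[0,1]$. At the
surface $\bar p_r=0$ and $0\le R^2\bar p_t<\epsilon<R^2\bar\mu$, so
integration inwards gives all of \eqref{acc}. Finally,
$R^2\bar\mu\ge4.83u$ and $R^2\bar p_r<1.14u$. The adiabatic index
therefore obeys
\[
\Gamma=\frac{\bar\mu+\bar p_r}{\bar p_r}\,v_r>1.5>\frac43 .
\]
The family \eqref{par} thus meets the energy, sound speed and adiabatic
index conditions on the whole interval $0\le\omega\le1$.

\section{Conclusions}

We have shown that one minimal deformation can remove both the
anisotropy and the complexity of a suitable charged seed, with no loss
of acceptability at $\omega=1$. The resulting stars are labeled by a
smooth causal equation of state with positive surface density and by an
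arbitrary central pressure. Their charge distribution is determined by
these data. Its total value obeys \eqref{main}, and $Q^2/M^2$ fills
exactly the interval $(3/14,1)$ when only causality is imposed. A
causal complexity-free star with a smaller charge, including any nearly
neutral one, cannot be a barotropic perfect fluid. The model for
$4U~1820-30$ is accordingly a mathematical example at that compactness
and is not evidence that this star carries such a charge.

Some questions remain open. Result 3 does not cover stars inside their
photon sphere, and the bound $M/R<14/19$ is not claimed to be sharp.
Condition \eqref{stab} is only sufficient, and it concerns radial modes
of the isotropic member. Non-radial modes and pulsations of the
anisotropic members have not been examined.

\begin{thebibliography}{99}
\bibitem{Ov} Ovalle, J.: Phys. Rev. D \textbf{95}(2017)104019.

\bibitem{Ca} Casadio, R., Contreras, E., Ovalle, J., Sotomayor, A. and
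Stuchl\'ik, Z.: Eur. Phys. J. C \textbf{79}(2019)826.

\bibitem{He} Herrera, L.: Phys. Rev. D \textbf{97}(2018)044010.

\bibitem{SB} Sharif, M. and Butt, I.I.: Eur. Phys. J. C
\textbf{78}(2018)688; arXiv:1808.00903.

\bibitem{CS} Contreras, E. and Stuchl\'ik, Z.: Eur. Phys. J. C
\textbf{82}(2022)706; arXiv:2208.09028.

\bibitem{SN} Sharif, M. and Naseer, T.: \emph{Effects of Charge and
Gravitational Decoupling on Complexity and Isotropization of
Anisotropic Models}, arXiv:2310.00872.

\bibitem{SN2} Sharif, M. and Naseer, T.: \emph{Charged Anisotropic
Models with Complexity-free Condition}, arXiv:2306.00328.

\bibitem{Al} Albalahi, A.M., Yousaf, Z., Ali, A. and Khan, S.:
Eur. Phys. J. C \textbf{84}(2024)9.

\bibitem{Na} Naseer, T., Sharif, M., Javid, J., Magzoub, O.A. and
Abdalla, M.: Eur. Phys. J. C \textbf{86}(2026)16.

\bibitem{Sa} Santana, D. et al.: arXiv:2611.39135.

\bibitem{CFA} Contreras, E., Fuenmayor, E. and Abell\'an, G.:
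Eur. Phys. J. C \textbf{82}(2022)187; arXiv:2208.10260.

\bibitem{RS} Rendall, A.D. and Schmidt, B.G.: Class. Quantum Grav.
\textbf{8}(1991)985.

\bibitem{Bo} Bondi, H.: Proc. R. Soc. Lond. A \textbf{282}(1964)303.

\bibitem{KS} Karageorgis, P. and Stalker, J.G.: Class. Quantum Grav.
\textbf{25}(2008)195021.

\bibitem{KM} Kyle, C.F. and Martin, A.W.: Nuovo Cimento A
\textbf{50}(1967)583.

\bibitem{RH} Raghoonundun, A.M. and Hobill, D.W.: arXiv:1603.03373;
Raghoonundun, A.M.: arXiv:1604.08930.

\bibitem{RR} Rhoades, C.E. and Ruffini, R.: Phys. Rev. Lett.
\textbf{32}(1974)324.

\bibitem{KSF} Koranda, S., Stergioulas, N. and Friedman, J.L.:
Astrophys. J. \textbf{488}(1997)799.

\bibitem{MLZ} Masa, A.D.D., Lemos, J.P.S. and Zanchin, V.T.:
arXiv:2301.06563.

\bibitem{Gu} G\"uver, T., Wroblewski, P., Camarota, L. and \"Ozel, F.:
Astrophys. J. \textbf{719}(2010)1807.
\end{thebibliography}
\end{document}
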